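\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Embedding a Riemannian Metric Isometrically to Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_k(n)$ be the least $r$ such that every Riemannian metric in dimension $n$ agrees, to order $k$ at a given point, with the metric of a submanifold of $\RR^{n+r}$. The Janet--Cartan theorem gives $r_k(n)\le n(n-1)/2$.

We prove that $r_3(n)=n^2/4+O(n\log n)$. For every fixed $k$ we prove that, up to an error of the same size, $r_k(n)$ lies between $n^2/2-n^2/(k+1)$ and $n^2/2-n^2/(k+2)$. This locates the order of the first obstruction to isometric embedding to within one unit. We also find the asymptotic number of canonical summands needed to express an algebraic covariant derivative curvature tensor.
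\end{abstract}

\maketitle

\section*{Introduction}

Let $g$ be a Riemannian metric near $0\in\RR^n$. A smooth map $f$ to the Euclidean space $\RR^{n+r}$ is \emph{isometric to order $k$} if
$$df\cdot df-g=O(|x|^{k+1}).$$
We study the least integer $r=r_k(n)$ for which every $g$ admits such a map. In codimension $r\ge r_k(n)$, the values at one point of the curvature tensor $R$ and of $\nabla R,\dots,\nabla^{k-2}R$ can never obstruct an isometric embedding. In smaller codimension they can.

The theorem of Janet and Cartan (\cite{J26}, \cite{C27}), applied to a Taylor polynomial of $g$, gives $r_k(n)\le n(n-1)/2$ for all $k$. A generic smooth metric has no local isometric embedding in smaller codimension (see \cite{GR70}). Explicit obstructions have been found in small codimension, for instance by Agaoka in \cite{A85}.

For $k=2$ the problem is to solve the Gauss equations. Berger, Bryant and Griffiths showed in \cite{BBG83} that this is always possible in codimension $\binom{n-1}2+2$.

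For $k=3$ one must also solve the derivative of the Gauss equations. This expresses $\nabla R$ as a sum of $r$ tensors of the form
\begin{align*}
A_{h,h'}(x,y,z,w;v)={}&h'(x,w,v)h(y,z)+h(x,w)h'(y,z,v)\\
&-h'(x,z,v)h(y,w)-h(x,z)h'(y,w,v),
\end{align*}
where $h$ and $h'$ are symmetric. D\'iaz-Ramos, Fiedler, Garc\'ia-R\'io and Gilkey \cite{DFGG04} introduced the least number $\nu_1(n)$ of such summands that suffices for every tensor with the symmetries of $\nabla R$. They proved that $n/2\le\nu_1(n)\le n(n+1)$.

For $k\geq3$ we know of no upper bound for $r_k(n)$ in the literature with leading term smaller than $n^2/2$. A count of parameters leaves room for a much smaller value.

\begin{ex}\label{count}
After a rigid motion, an immersion can be written as $f=(\varphi,u)$, with values in $\RR^n\times\RR^r$ and $du(0)=0$. The $k$-jet of $df\cdot df$ is then a polynomial function of the $(k+1)$-jet of $\varphi$ and the $k$-jet of $u$. The $k$-jets of metrics form an open set in a space of dimension $\binom{n+1}2\binom{n+k}k$. So almost none of them is induced by an immersion, unless
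$$n\binom{n+k+1}{k+1}+r\binom{n+k}k\ge\binom{n+1}2\binom{n+k}k.$$
Therefore
\begin{equation}\label{lower}
r_k(n)\ge\frac{n^2}2-\frac{n^2}{k+1}-\frac n2 .
\end{equation}
\end{ex}

We show that this count is asymptotically correct for $k=3$, and that it is never wrong by more than one order of differentiation.

\begin{mainthm}
Fix $k\ge2$ and let $n\to\infty$.
\begin{itemize}
\item[(a)] One has
$$\frac{n^2}2-\frac{n^2}{k+1}-\frac n2\ \le\ r_k(n)\ \le\ \frac{n^2}2-\frac{n^2}{k+2}+O(n\log n).$$
\item[(b)] For $k=3$ one has $r_3(n)=n^2/4+O(n\log n)$.
\end{itemize}
\end{mainthm}

The proof starts from the fact that an induced metric is a sum of squares $\sum(df_i)^2$. As in Terracini's Lemma, it is enough to show that a sum of tangent spaces fills the ambient space. We specialize the summands according to a splitting of the variables into blocks of bounded size. The main part of the problem then becomes a question about weights on the complete graph with $k+2$ vertices, which does not involve $n$. We answer it by degenerating the weights, one vertex at a time.

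The upper bound for $r_k(n)$ has the same leading term as the lower bound for $r_{k+1}(n)$. This has the following consequence.

\begin{cor}\label{order}
Let $0<\varepsilon<1/4$, with $1/\varepsilon$ not an integer, and let $r=(\frac12-\varepsilon+o(1))n^2$. For large $n$, the least order at which some metric is obstructed in codimension $r$ is $\lfloor1/\varepsilon\rfloor-1$ or $\lfloor1/\varepsilon\rfloor$. If $\varepsilon>1/5$, it is exactly $4$.
\end{cor}

We also close, asymptotically, the gap left in \cite{DFGG04}.

\begin{cor}\label{nu}
One has $\nu_1(n)=n^2/4+O(n\log n)$.
\end{cor}

Part (a) of the Main Theorem is proved in \S\ref{proofmain}. Part (b) and the corollaries are proved in \S\ref{impro}. For $k\ge4$ we do not determine the leading coefficient of $r_k(n)$, and \S\ref{impro} ends with a statement that would do so.

\section*{Preliminaries}

All vector spaces are real. A property holds for \emph{general} vectors if it holds on a non-empty Zariski open set.

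Let $P_j$ be the space of forms of degree $j$ in $x_1,\dots,x_n$, and put $E=P_1$. Let $Q_j$ be the space of symmetric tensors $\sum g_{ab}\,dx_a\,dx_b$ with $g_{ab}\in P_j$. Products of differentials are symmetric products.

We denote by $L_j$ the space of polynomials $\lambda(\xi,\eta)$ on $E\times E$ that are homogeneous of degree $j$ in $\xi$ and of degree $2$ in $\eta$, and satisfy
\begin{equation}\label{div}
\sum_a\xi_a\frac{\partial\lambda}{\partial\eta_a}=0 .
\end{equation}
Clearly $L_0=0$. Also $L_1=0$, because a trilinear form that is skew in its first two arguments and symmetric in its last two must vanish. For a finite set $\Gamma\subset E$ we put
$$L_j(\Gamma)=\{\lambda\in L_j:\ \lambda(\,\cdot\,,\ell)=0\text{ for all }\ell\in\Gamma\}.$$

The next proposition reduces our problem to linear algebra. Its proof uses a classical device: a homogeneous map that is a submersion at one of its zeros is onto (compare the treatment of the Gauss equations in \cite{BBG83}).

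\begin{prop}\label{reduc}
If $k\ge2$ and $L_k(\Gamma)=0$, then $r_k(n)\le|\Gamma|$.
\end{prop}

\begin{proof}
Write $\Gamma=\{\ell_1,\dots,\ell_r\}$. Multiplication by $\xi_1^{k-j}$ embeds $L_j(\Gamma)$ in $L_k(\Gamma)$, so $L_j(\Gamma)=0$ for all $j\le k$. For $q\in P_2^r$ consider the linear maps
$$T_j(q):P_{j+1}^n\oplus P_j^r\to Q_j,\qquad (v,u)\mapsto\sum_a dx_a\,dv_a+\sum_\beta dq_\beta\,du_\beta .$$

We claim that $T_j(q^0)$ is onto for $2\le j\le k$, where $q^0=(\ell_1^2,\dots,\ell_r^2)$. Let $\Phi$ be a linear functional on $Q_j$ that vanishes on the image. The tensors $\xi^j(d\eta)^2$, with $\xi,\eta\in E$, span $Q_j$. Hence $\Phi$ is determined by the polynomial $\lambda(\xi,\eta)=\Phi(\xi^j(d\eta)^2)$. The image contains $d\eta\,d(\xi^{j+1})=(j+1)\xi^j\,d\xi\,d\eta$, so $\lambda$ satisfies \eqref{div}. For $\ell\in\Gamma$ the image also contains
$$d\ell\,d(\ell\xi^j)-\tfrac12\,d(\ell^2)\,d(\xi^j)=\xi^j(d\ell)^2 .$$
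Thus $\lambda\in L_j(\Gamma)=0$, which proves the claim.

Next consider the map
$$G:P_3^n\oplus P_2^r\to Q_2,\qquad G(v,q)=2\sum_a dx_a\,dv_a+\sum_\beta(dq_\beta)^2 .$$
Its differential at $(v,q)$ is $2T_2(q)$. Since $(d(\ell^2))^2=\frac43\,d\ell\,d(\ell^3)$, there is $v^0$ with $G(v^0,q^0)=0$, and $G$ is a submersion at this point. So every small element of $Q_2$ equals $G(v,q)$, with $q$ so close to $q^0$ that $T_2(q),\dots,T_k(q)$ are still onto. For $s\ne0$ we have $G(s^2v,sq)=s^2G(v,q)$, and $T_j(sq)$ has the same image as $T_j(q)$. Hence \emph{every} element of $Q_2$ equals some $G(v,q)$ with $T_2(q),\dots,T_k(q)$ onto.

Now write a metric in normal coordinates as $g=\sum dx_a^2+g_2+O(|x|^3)$, with $g_2\in Q_2$. Choose $(v,q)$ as above with $G(v,q)=g_2$. The map $(x+v,q)$ is isometric to order $2$.

Suppose that $f$ has $2$-jet $(x,q)$ and is isometric to order $j-1$, where $3\le j\le k$. Adding $(v',u')\in P_{j+1}^n\oplus P_j^r$ to $f$ changes $df\cdot df$ by
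$$2T_j(q)(v',u')+O(|x|^{j+1}).$$
Since $T_j(q)$ is onto, we can make $f$ isometric to order $j$. We conclude by induction on $j$.
\end{proof}

\section{Some lemmas about weighted complete graphs}

In this section we fix $p\ge2$ and work with the complete graph on the vertices $1,\dots,p$.

\begin{nota}
A \emph{configuration} consists of vector spaces $E_1,\dots,E_p$, of dimensions $m_i\ge1$, together with a finite list $\Gamma_{ij}$ of elements of $E_i\times E_j$ for each edge $ij$. Its \emph{weights} are the numbers
$$w_{ij}=1-\frac{|\Gamma_{ij}|}{m_im_j}.$$
A \emph{solution} is a family of multilinear forms $\lambda_{ij}=\lambda_{ji}$ on $E_1\times\dots\times E_p$, one for each edge, such that:
\begin{itemize}
\item[(i)] for each $(a,b)\in\Gamma_{ij}$, the form $\lambda_{ij}$ vanishes when $a,b$ are inserted in the slots $i,j$;
\item[(ii)] $\sum_{j\ne i}\lambda_{ij}=0$ for each vertex $i$.
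\end{itemize}
A configuration is \emph{good} if its only solution is zero. A vector $\mathbf w=(w_{ij})$ of rational numbers in $[0,1]$ is \emph{good} if it is the vector of weights of a good configuration.
\end{nota}

Conditions (i) and (ii) form a linear system whose coefficients are polynomials in the entries of the lists. So if one configuration is good, a general configuration with the same dimensions and weights is good.

Our first lemma is a form of the splitting technique used for Segre varieties by Abo, Ottaviani and Peterson \cite{AOP09}. Related direct sum constructions, for general subspaces attached to overlapping tensor factors, appear in \cite{HLSZ18}.

\begin{lem}\label{split}
\begin{itemize}
\item[(a)] A good vector is the vector of weights of a good configuration with $m_1=\dots=m_p$.
\item[(b)] Suppose that finitely many good vectors agree on all edges not containing the vertex $i$. Then every rational convex combination of them is good.
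\end{itemize}
\end{lem}

\begin{proof}
Take two good configurations with the same spaces $E_j$ for $j\ne i$, and the same weights on the edges not containing $i$. Choosing them general, we may assume that they have the same lists on those edges. Let $E_i'$ and $E_i''$ be their spaces at $i$. Put $E_i=E_i'\oplus E_i''$, and on each edge $ij$ concatenate the two lists.

A solution of the new configuration restricts to a solution of each of the old ones, so it is zero. Hence the new configuration is good. Its vector of weights is the average of the two old vectors, in the proportion $\dim E_i':\dim E_i''$.

Applying this to copies of one configuration, we can multiply any $m_i$ by any positive integer without changing the weights. This gives (a). For (b), first make all dimensions in all the given configurations equal. Then multiply the dimensions at $i$ by suitable integers and take the sum as above.
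\end{proof}

When we write a vector as a convex combination as in (b), we say that we \emph{split it at $i$}. To prove that the vector is good, it is enough to prove that each piece is good.

We identify a graph on $1,\dots,p$ with the vector that has weight $1$ on its edges and $0$ elsewhere.

\begin{lem}\label{graphs}
A tree is good. So is a connected graph with exactly one cycle, if that cycle has odd length.
\end{lem}

\begin{proof}
Take $E_i=\RR$ for all $i$. Let $\Gamma_{ij}$ be empty if $ij$ is an edge of the graph, and let it consist of $(1,1)$ otherwise. A solution is then an assignment of numbers to the edges of the graph, with sum zero at each vertex. Removing leaves one at a time, we see that it vanishes outside the cycle. Consecutive edges of the cycle carry opposite numbers, and these must vanish because the length is odd.
\end{proof}

\begin{lem}\label{tech}
The vector with all weights equal to $w=2/p$ is good.
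\end{lem}

\begin{proof}
For $0\le t\le p-1$, say that a vector is \emph{of type $t$} if the vertices can be divided into sets $S$ and $F$, with $|F|=t$, so that:
\begin{enumerate}
\item the weights inside $S$ are those of a spanning tree of $S$;
\item all weights inside $F$ equal $w$;
\item for each $v\in F$, the edges from $v$ to $S$ have total weight $1-(t-1)w/2$;
\item some $z\in S$ is joined with weight $w$ to every vertex of $F$.
\end{enumerate}
The constant vector is of type $p-1$, because $1-(p-2)w/2=w$. We prove by induction on $t$ that every vector of type $t$ is good. For $t=0$ this is Lemma \ref{graphs}.

Let $\mathbf w$ be of type $t\ge1$. For $v\in F$, define $\mathbf w^v$ by adding $(t-1)w/2$ to the weight of $zv$, and subtracting $w/2$ from the weight of $zv'$ for every other $v'\in F$. In $\mathbf w^v$ the edges from $v$ to $S$ have total weight $1$, so all weights remain in $[0,1]$. The average of the $t$ vectors $\mathbf w^v$ is $\mathbf w$. Thus we have split $\mathbf w$ at $z$.

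Next split $\mathbf w^v$ at $v$, into vectors in which one edge from $v$ to $S$ has weight $1$ and the others have weight $0$. The edges from $v$ to the rest of $F$ are left unchanged.

Each piece is of type $t-1$ for the sets $S\cup\{v\}$ and $F\setminus\{v\}$, with $v$ in the role of $z$. Only (3) needs checking. For $v'\in F\setminus\{v\}$, the total weight of the edges from $v'$ to $S\cup\{v\}$ is
$$1-\frac{(t-1)w}2-\frac w2+w=1-\frac{(t-2)w}2 .$$
The pieces are good by induction, so $\mathbf w$ is good by Lemma \ref{split}.
\end{proof}

\begin{ex}
Take $p=3$, $z=1$, and list the weights as $(w_{12},w_{13},w_{23})$. Splitting $(\frac23,\frac23,\frac23)$ at the vertex $1$ gives $(1,\frac13,\frac23)$ and $(\frac13,1,\frac23)$. The first of these splits at $3$ into the trees $(1,1,0)$ and $(1,0,1)$. The second splits at $2$ into the trees $(1,1,0)$ and $(0,1,1)$.
\end{ex}

\section{The proof of the Main Theorem, part (a)}\label{proofmain}

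We now pass from weights on $k+2$ vertices to metrics in any number of variables.

\begin{prop}\label{blocks}
Let $k\ge2$, and suppose that the constant weight $w$ is good on $k+2$ vertices. Then
$$r_k(n)\le(1-w)\frac{n^2}2+O(n\log n),$$
where the implied constant depends only on $k$ and $w$.
\end{prop}

\begin{proof}
By Lemma \ref{split}(a), there is a good configuration of constant weight $w$ in which all spaces have the same dimension $m$. Taking the product of a metric with a flat factor shows that $r_k(n)\le r_k(n+c)+c$ for $c\ge0$. So we may assume that $n=Nm$, with $N\ge k+2$.

Divide the variables into $N$ \emph{blocks} of size $m$, and write $E=E_1\oplus\dots\oplus E_N$ accordingly. Let $\Gamma_0$ consist of:
\begin{itemize}
\item $\binom{m+1}2$ general vectors in each $E_i$;
\item for each $i<l$, the vectors $a+b$, where $(a,b)$ runs through a list $\Gamma_{il}$ of $(1-w)m^2$ general elements of $E_i\times E_l$.
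\end{itemize}
Then $|\Gamma_0|\le(1-w)n^2/2+O(n)$.

A quadratic form vanishes on $\Gamma_0$ exactly when it vanishes on every $E_i$ and its polarization vanishes on every $\Gamma_{il}$. This has two consequences. First, no monomial of an element of $L_j(\Gamma_0)$ contains two $\eta$-variables from the same block. Second, $L_j(\Gamma_0)$ is graded by the multidegree $\alpha=(\alpha_1,\dots,\alpha_N)$, where $\alpha_i$ is the total degree in the $\xi$- and $\eta$-variables of block $i$. We have $\sum\alpha_i=j+2$. We call the block $i$ \emph{repeated} if $\alpha_i\ge2$.

\smallskip
\emph{Step 1. For $j\le k$, every non-zero homogeneous element $\lambda\in L_j(\Gamma_0)$ has a repeated block.}

Suppose that $\lambda$ has none. After multiplying it by $\xi$-variables from $k-j$ new blocks, we may assume that $j=k$. Then $\lambda$ involves exactly $p=k+2$ blocks, say the first $p$. It can be written uniquely as a sum over the pairs $i<l\le p$, where the term for $il$ is a multilinear form $\lambda_{il}$ on $E_1\times\dots\times E_p$, evaluated on $\eta$ in the slots $i,l$ and on $\xi$ in the others.

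The vanishing on $\Gamma_0$ gives condition (i) for the $\lambda_{il}$. The terms of \eqref{div} in which $\eta$ occupies the slot $i$ give condition (ii) at $i$. So the $\lambda_{il}$ are a solution of a general configuration of constant weight $w$, with all dimensions equal to $m$. Hence $\lambda=0$, a contradiction.

\smallskip
\emph{Step 2. For $j\le k$, every non-zero homogeneous element $\lambda\in L_j(\Gamma_0)$ involves an $\eta$-variable from a repeated block.}

We use induction on $j$, starting from $L_0=L_1=0$. Let $i$ be a repeated block, which exists by Step 1. If $\lambda$ involves no $\eta$-variable of block $i$, expand it as a polynomial in the $\xi$-variables of that block. Each coefficient is free of the variables of block $i$, satisfies \eqref{div}, and vanishes on $\Gamma_0$. So each coefficient is a homogeneous element of $L_{j-\alpha_i}(\Gamma_0)$, and its repeated blocks are repeated blocks of $\lambda$. Apply the inductive hypothesis to a non-zero coefficient.

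\smallskip
\emph{Step 3. Let $M\subset L_k(\Gamma_0)$ be any subspace, and put $C=k(k+2)^2m$. For general $\ell\in E$, the map $\lambda\mapsto\lambda(\,\cdot\,,\ell)$ has rank at least $\dim M/(Cn)$ on $M$.}

Multiply the $\xi$- and $\eta$-variables of each block $i$ by $s^{c_i}$, where the integers $c_i$ are chosen so that $\sum c_i\alpha_i$ distinguishes the multidegrees of $L_k$. For $s\neq0$ this preserves $L_k(\Gamma_0)$, and it does not change the rank for general $\ell$. As $s\to0$, the transform of $M$ tends in the Grassmannian to a graded subspace of $L_k(\Gamma_0)$. The rank can only drop in the limit. So we may assume that $M=\bigoplus M_\alpha$ is graded.

For a repeated block $i$ of $\alpha$, let $M_{\alpha,i}\subset M_\alpha$ be the subspace of elements with no $\eta$-variable from block $i$. By Step 2, these subspaces have zero intersection. Hence, whenever $M_\alpha\ne0$, there is a repeated block $i(\alpha)$ with
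$$d_\alpha:=\dim M_\alpha-\dim M_{\alpha,i(\alpha)}\ \ge\ \frac{\dim M_\alpha}{k+2}.$$

Given an ordering of the blocks, call $\alpha$ \emph{favourable} if $i(\alpha)$ comes first among the blocks that occur in $\alpha$. For a uniformly random ordering, this has probability at least $1/(k+2)$. We can therefore fix an ordering with
$$\sum_{\alpha\text{ favourable}}d_\alpha\ \ge\ \frac{\dim M}{(k+2)^2}.$$

Order the monomials in $\xi$ by comparing their vectors of block degrees lexicographically, breaking ties arbitrarily. Order the monomials in $(\xi,\eta)$ by comparing their $\xi$-parts first, again breaking ties arbitrarily. The \emph{initial monomial} of a polynomial is its smallest monomial.

Let $\alpha$ be favourable and $i=i(\alpha)$. A monomial occurring in $M_\alpha$ has $\xi$-degree $0$ in all blocks before $i$. Its $\xi$-degree in block $i$ is $\alpha_i-1$ if it contains an $\eta$-variable of that block, and $\alpha_i$ otherwise. Hence the initial monomial of $\lambda\in M_\alpha$ contains an $\eta$-variable of block $i$ exactly when $\lambda\notin M_{\alpha,i}$.

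The number of initial monomials of a space equals its dimension. So $M_\alpha$ has $d_\alpha$ initial monomials containing an $\eta$-variable of block $i$. Each of them also contains a $\xi$-variable of block $i$, because $\alpha_i\ge2$.

We have found at least $\dim M/(k+2)^2$ initial monomials of $M$ in which some $\eta$-variable belongs to a block that occurs in the $\xi$-part. At most $km\cdot n$ such monomials have a given $\xi$-part. So there are at least $\dim M/(Cn)$ elements $\lambda\in M$ whose initial monomials have distinct $\xi$-parts. For general $\ell$, these $\xi$-parts are the initial monomials of the polynomials $\lambda(\,\cdot\,,\ell)$, which are therefore linearly independent. This proves Step 3.

\smallskip
Finally, add general vectors to $\Gamma=\Gamma_0$ one at a time. By Step 3, each of them multiplies $\dim L_k(\Gamma)$ by a factor of at most $1-1/(Cn)$. At the start this dimension is at most $n^{k+2}$. So $L_k(\Gamma)=0$ after at most $C(k+2)n\log n+1$ additions, and Proposition \ref{reduc} gives the result.
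\end{proof}

\begin{proof}[Proof of the Main Theorem, part (a)]
The lower bound is \eqref{lower}. By Lemma \ref{tech}, Proposition \ref{blocks} applies with $w=2/(k+2)$, and this gives the upper bound.
\end{proof}

\section{The sharp bound in order three, and open questions}\label{impro}

Lemma \ref{tech} uses only trees, which have $p-1$ edges. Lemma \ref{graphs} allows one more edge, provided that it closes an odd cycle. On five vertices, the splittings can be arranged so that every final graph has such an edge.

\begin{lem}\label{five}
On five vertices, the vector with all weights equal to $1/2$ is good.
\end{lem}

\begin{proof}
In each splitting below the two pieces have coefficient $1/2$, and weights that are not mentioned stay unchanged.

Split at $5$ into the cases $(w_{15},w_{25})=(1,0)$ and $(0,1)$. These are exchanged by swapping the vertices $1$ and $2$, so we only treat the first. Split it at $3$ into the cases
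$$(w_{23},w_{34},w_{13},w_{35})=(1,1,0,0)\quad\text{and}\quad(0,0,1,1).$$
In both cases, the edges that still have weight $1/2$ are $12$, $14$, $24$ and $45$.

In the first case the edges of weight $1$ are $15$, $23$, $34$. Split at $4$, keeping one of the edges $24$, $45$. Then split at $1$, keeping one of the edges $12$, $14$. We obtain four connected graphs with five edges:
$$\begin{array}{c|cccc}
\text{edges kept}&24,\ 12&24,\ 14&45,\ 12&45,\ 14\\ \hline
\text{unique cycle}&234&234&12345&145
\end{array}$$

In the second case the edges of weight $1$ form the triangle $135$. Split at $4$, keeping one of the edges $14$, $45$. Then split at $2$, keeping one of the edges $12$, $24$. We obtain four connected graphs whose only cycle is that triangle.

All eight graphs are good by Lemma \ref{graphs}, and we conclude by Lemma \ref{split}.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (b)]
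Lemma \ref{five} and Proposition \ref{blocks} give $r_3(n)\le n^2/4+O(n\log n)$. Inequality \eqref{lower} gives $r_3(n)\ge n^2/4-n/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
Put $K=\lfloor1/\varepsilon\rfloor\ge4$, so that $1/(K+1)<\varepsilon<1/K$. For large $n$, part (a) gives $r_{K-2}(n)\le r<r_K(n)$. If $K=4$, part (b) also gives $r_3(n)\le r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nu}]
Every tensor with the symmetries of $\nabla R$ equals $\nabla R(0)$ for some Riemannian metric $g$ (see for instance \cite{Je15}). Take an immersion of codimension $r_3(n)$ that is isometric for $g$ to order $3$. The metric it induces has the same $\nabla R(0)$.

Let $h$ be the second fundamental form of the immersion. By the Codazzi equations, $\nabla h$ is symmetric. Differentiating the Gauss equations, and taking components in an orthonormal basis of the normal space at $0$, we get
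$$\nabla R(0)=\sum_{\beta=1}^{r_3(n)}A_{h^\beta,(\nabla h)^\beta}.$$
Hence $\nu_1(n)\le r_3(n)$.

On the other hand, the tensors with the symmetries of $\nabla R$ form a space of dimension $n^2(n^2-1)(n+2)/24$. Each summand $A_{h,h'}$ depends on $\binom{n+1}2+\binom{n+2}3$ parameters. Therefore
$$\nu_1(n)\ge\frac{n(n-1)(n+2)}{4(n+5)}=\frac{n^2}4-O(n),$$
and the corollary follows from part (b).
\end{proof}

By \eqref{lower} and Proposition \ref{blocks}, no constant weight larger than $2/(p-1)$ is good on $p\ge4$ vertices. Lemma \ref{tech} reaches $2/p$, and Lemma \ref{five} reaches the limiting value when $p=5$. We have not found splittings that reach it for larger $p$.

\medskip\noindent
{\bf Problem.} Is the constant weight $2/(p-1)$ good for every $p\ge6$?

\medskip
A positive answer for $p=k+2$ would give $r_k(n)=n^2/2-n^2/(k+1)+O(n\log n)$. The first case left open is $k=4$, where the Main Theorem places $r_4(n)/n^2$ between $3/10-o(1)$ and $1/3+o(1)$.

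\end{document}
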